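\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Pseudorandom bits for $p$-group programs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

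\begin{abstract}
Lee and Viola (CCC 2025) proved that read-once products $\prod_i g_i^{x_i}$
over a finite $p$-group $G$ can be fooled, in any order, with the optimal
seed length $c_G\log(n/\eps)$. This paper contains the following:
\begin{enumerate}
\item A short, self-contained proof of their theorem. As in their work, the
generator is small-bias plus derandomized noise. We take the noise closer to
uniform. A one-step inequality for a potential function then replaces both the
Forbes--Kelley lemma and the Fourier growth bound on which their proof rests.

\item An extension, by the same method, to all finite nilpotent groups and to
block products of constant width.
\end{enumerate}
\end{abstract}

\section{Introduction}

Few classes of tests are known to have explicit pseudorandom generators with
logarithmic seed length and polynomially small error, so each such class is
worth understanding well. The survey \cite{HH24} covers the area. We begin by
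fixing terminology. Throughout, $U$ is uniform over the domain at hand,
$\Delta$ is statistical distance, error parameters lie in $(0,1/2]$, and $c_x$
is a constant that depends only on $x$ and may change between occurrences.

\begin{definition}[Pseudorandom generators]
A distribution $Z$ \emph{$\eps$-fools} a function $f$ with finite range if
$\Delta(f(Z),f(U))\le\eps$. A \emph{pseudorandom generator (PRG)} for a class of
functions on $\zo^n$, with seed length $s$ and error $\eps$, is a map
$\zo^s\to\zo^n$ whose output on a uniform seed $\eps$-fools every function in
the class. It works \emph{in any order} if this stays true however the output
bits are permuted. It is \emph{explicit} if it runs in time $\poly(n)$.
\end{definition}

When $\eps\le 2^{-n}$ the identity map has seed length at most $\log(1/\eps)$.
So for our purposes running time $\poly(n,\log(1/\eps))$ is enough.

\paragraph{PRGs for group programs.}
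The tests we study are a group-theoretic form of permutation read-once
branching programs.

\begin{definition}
A \emph{program} of length $n$ over a finite group $G$ is a function
$f\colon\zo^n\to G$ of the form $f(x)=g_1^{x_1}g_2^{x_2}\cdots g_n^{x_n}$, with
$g_1,\dots,g_n\in G$.
\end{definition}

For arbitrary $G$ and a fixed order, seed length $c_G\log n\log(1/\eps)$ is
known \cite{KNP11,Ste12,CDG26}. The optimal seed length $c_G\log(n/\eps)$ was
obtained for $\Z_2$ in \cite{NN93}, for cyclic groups of prime-power order in
\cite{LRTV09,MZ09}, and recently for all cyclic groups by Krak \cite{Kra26}.
Lee and Viola \cite{LV25} were the first to obtain it for non-commutative
groups. Their theorem covers all \emph{$p$-groups}, the groups whose order is a
power of a prime $p$.

\paragraph{PRGs for polynomials.}
The route to $p$-groups goes through polynomials. Building on
\cite{BV10,Lov09}, Viola \cite{Vio09} showed that a sum of $d$ small-bias
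distributions on $\F_q^n$ fools polynomials of degree $d$. This generator
outputs field elements, and for odd $q$ no function of uniform field elements
is a fair bit. The recent generator of \cite{CHL26} outputs bits and fools
Boolean-valued polynomials over any field, but its seed length is
$\widetilde O(d^2\log^2 n\log(1/\eps))$.

\paragraph{The proof of Lee and Viola.}
They write a program over a $p$-group as a low-degree polynomial map, by an
induction on normal subgroups that involves conjugation. For $p=2$, Viola's
generator then suffices. For odd $p$ it gives, as in \cite{LRTV09,MZ09}, a
substitute for a vector of independent noise bits of bias $1-2/p$. It remains to
show that this noise plus a small-bias string fools the program. They deduce
this from the Fourier growth bounds for regular branching programs
\cite{RSV13,LPV22} and an adaptation of a lemma of Forbes and Kelley
\cite{FK18}. Both are used because the bound on the Fourier mass at level $k$ is
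$(|G|-1)^k$, while their noise damps that level only by $(1-2/p)^k$. In general
the high levels therefore need an argument of their own.

\subsection{Our results}

Our main contribution is a simpler proof of the following.

\begin{theorem}[{\cite[Theorem 5]{LV25}}]\label{thm:p}
For every finite $p$-group $G$, programs of length $n$ over $G$ are fooled in
any order, with error $\eps$, by an explicit PRG with seed length
$c_G\log(n/\eps)$.
\end{theorem}

Let $m=|G|$. Our generator is
\begin{equation}\label{eq:gen}
  X\oplus\varphi(Y_1+\dots+Y_{m^2}),
\end{equation}
where $X$ is small-bias on $\F_2^n$, each $Y_j$ is small-bias on $\F_m^n$, and
$\varphi\colon\F_m\to\zo$ is as balanced as possible and is applied to every
coordinate. The analysis is the same for all $p$ and has three steps, each
proved in full.
\begin{itemize}
\item The program is a low-degree polynomial. We see this by multiplying it out
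in the group algebra, with no coordinates on $G$ and no conjugation.

\item The sum of the $Y_j$ can therefore be replaced by a uniform vector. This
is Viola's theorem. We prove it without the case analysis of \cite{Vio09}, by
subtracting the mean before applying Cauchy--Schwarz.

\item What is left is $X$ plus noise of bias at most $1/m$. This is the main
simplification. Under such noise the \emph{entire} non-constant Fourier mass of
the program is at most $2$, because a certain potential does not grow from one
step of the program to the next. There is no split into levels.
\end{itemize}

\paragraph{Sources of the ideas.}
The plan of derandomizing the noise through polynomials is that of
\cite{LV25}, and of \cite{LRTV09,MZ09} for modular sums. The algebraic fact
behind the first step is classical \cite{Jen41}, and the link between
$p$-groups and polynomials was known before \cite{LV25}; see \cite{PT01}. The
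second step rearranges Viola's argument, of which \cite{HH24} gives an
exposition. The potential in the third step is that of Braverman, Rao, Raz, and
Yehudayoff \cite{BRRY14}, and Claim~\ref{claim:phi}(ii) is one step of their
weight lemma. That lemma also underlies \cite{RSV13,LPV22}. Indeed, up to its
constant, Lemma~\ref{lem:noise} can be deduced from \cite{LPV22} by letting the
noise damp the Fourier growth, as in \cite{CHHL19}. We prove it directly
instead.

\paragraph{Nilpotent groups and block products.}
Lee and Viola note that their theorem holds for block products of constant
width. They also ask about direct products of $p$-groups for different primes,
that is, about finite \emph{nilpotent} groups. The short proof extends to both.

\begin{definition}[Block products]
A \emph{width-$w$ block product} over $G$ on the alphabet $\F_r$ is a function
$f\colon\F_r^n\to G$ of the form $f(y)=g_1(y_{I_1})\cdots g_\ell(y_{I_\ell})$,
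where $I_1,\dots,I_\ell\subseteq[n]$ are disjoint sets of size at most $w$ and
the maps $g_i\colon\F_r^{I_i}\to G$ are arbitrary.
\end{definition}

Programs read in any order are block products with $r=2$ and $w=1$.

\begin{theorem}\label{thm:nil}
For every finite nilpotent group $G$ and every $w$, width-$w$ block products
over $G$ on $n$ bits are fooled, with error $\eps$, by an explicit PRG with seed
length $c_{G,w}\log(n/\eps)$.
\end{theorem}

Krak's generator for cyclic groups \cite{Kra26} alternates between changing the
alphabet and absorbing a prime of the modulus. Our proof is a non-commutative
version of that scheme. We know of no earlier proof of Theorem~\ref{thm:nil}
for non-commutative groups other than $p$-groups. It applies in particular to
Dedekind groups, for which \cite{LV25} give seed length
$c_G\log(n/\eps)\log(1/\eps)$. Section~\ref{sec:p} does not depend on this
extension. We do not revisit the results of \cite{LV25} on block products of
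growing width.

\subsection{Future directions and open problems}

The smallest group not covered here is $\mathbb{S}_3$, the challenge singled out
in \cite{LV25}. Lemma~\ref{lem:noise} holds for every finite group, so it would
be enough to derandomize the noise. Also, our constant $c_G$ in
Theorem~\ref{thm:p} is exponential in $|G|^2$. Can it be made polynomial in
$|G|$?

\section{Proof of Theorem~\ref{thm:p}}\label{sec:p}

A distribution $Y$ on a finite commutative group is \emph{$\delta$-biased} if
$|\E\,\chi(Y)|\le\delta$ for every nontrivial character $\chi$.

\begin{fact}[\cite{NN93,AGHP92}]\label{fact:bias}
For every prime power $q$, a $\delta$-biased distribution on $\F_q^n$ can be
sampled from $c_q\log(n/\delta)$ uniform bits in time
$\poly(n,\log(1/\delta))$.\footnote{We recall the construction. Build the
smallest extension $\mathbb K$ of $\F_q$ with at least $2n/\delta$ elements
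\cite{Sho90}. Pick $\alpha\in\mathbb K$ and an $\F_q$-linear map
$L\colon\mathbb K\to\F_q$ uniformly, and output
$(L(1),L(\alpha),\dots,L(\alpha^{n-1}))$. A nonzero linear combination of the
outputs is uniform unless $\alpha$ is a root of a fixed nonzero polynomial of
degree less than $n$, so the bias is at most $\delta/2$. Sampling $(\alpha,L)$
from bits, to within distance $\delta/4$, adds at most $\delta/2$.}
\end{fact}

For a field $\F$, the \emph{group algebra} $\F[G]$ consists of the formal sums
$v=\sum_{a\in G}v(a)\,a$ with $v(a)\in\F$, multiplied by extending the product of
$G$ linearly. We use it twice, first over $\F_q$ and then over $\C$.

\paragraph{Programs are polynomials.}
For Theorem~\ref{thm:p} we only need the next lemma with $w=1$.

\begin{lemma}\label{lem:poly}
Let $G$ be a $p$-group of order $m$ and let $q$ be a power of $p$. Let
$f(y)=g_1(y)\cdots g_\ell(y)$, where each $g_i\colon\F_q^n\to G$ depends on at
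most $w$ coordinates. Then for every $T\subseteq G$ the indicator
$\ind[f(y)\in T]$ is a polynomial over $\F_q$ of degree at most $mwq$.
\end{lemma}

The idea is already visible in the smallest odd case.

\begin{example}
If $g$ generates $\Z_3$, then $(g-1)^3=g^3-1=0$ in $\F_3[\Z_3]$. So for
$x\in\zo^n$,
\[
  \prod_i g^{x_i}=\prod_i\bigl(1+x_i(g-1)\bigr)
  =1+(g-1)\sum_i x_i+(g-1)^2\sum_{i<j}x_ix_j .
\]
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Whenever $G$ acts linearly on a nonzero finite $\F_q$-vector space, it fixes a
nonzero vector: the orbit sizes are powers of $p$, they add up to a multiple of
$p$, and $\{0\}$ is an orbit. Apply this to right multiplication on $\F_q[G]$,
then to the quotient by the fixed line, and so on. We get subspaces
$0=V_0\subset V_1\subset\dots\subset V_m=\F_q[G]$ with
$V_j(g-1)\subseteq V_{j-1}$ for all $g\in G$. Hence every product of $m$
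elements of the form $g-1$ is zero.

Now multiply out $f(y)=\prod_i\bigl(1+(g_i(y)-1)\bigr)$ in $\F_q[G]$. Only the
terms with fewer than $m$ factors $g_i(y)-1$ survive, and each of them depends
on at most $mw$ coordinates. The indicator is the sum of the coefficients of
$f(y)$ at the elements of $T$. So it is a sum of $\F_q$-valued functions of at
most $mw$ coordinates, and any such function is a polynomial of degree at most
$mwq$.
\end{proof}

\paragraph{Fooling polynomials.}
For a complex-valued function $F$ on a finite commutative group, write
\[
  \err(F,Z):=|\E F(Z)-\E F(U)|
  \qquad\text{and}\qquad
  F_{a,b}(y):=F(y+a)\overline{F(y+b)} .
\]

\begin{lemma}\label{lem:step}
Let $W$ and $Y$ be independent, with $Y$ being $\delta$-biased. If $|F|\le1$ and
$\err(F_{a,b},W)\le\eta$ for all $a,b$, then
$\err(F,W+Y)\le\sqrt{4\eta+\delta^2}$.
\end{lemma}

\begin{proof}
Let $D(y):=\E F(y+Y)-\E F(U)=\sum_a\sigma(a)F(y+a)$, where
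$\sigma(a):=\Pr[Y=a]-\Pr[U=a]$. We have
$|D|^2=\sum_{a,b}\sigma(a)\sigma(b)F_{a,b}$ and $\sum_a|\sigma(a)|\le2$, so
\[
  \err(F,W+Y)^2=|\E D(W)|^2\le\E|D(W)|^2\le\E|D(U)|^2+4\eta .
\]
The Fourier expansion of $D$ is
$\sum_{\chi\ne1}\widehat F(\chi)\,\E[\chi(Y)]\,\chi$. By Parseval,
$\E|D(U)|^2\le\delta^2$.
\end{proof}

Fix an additive character $\psi$ of $\F_q$ with $|\psi(1)-1|\ge1$. One exists
because $\psi(1)$ averages to $0$ over all characters. If $P$ takes only the
values $0$ and $1$, then
\begin{equation}\label{eq:psi}
  \ind[P=1]=\frac{\psi(P)-1}{\psi(1)-1}.
\end{equation}

\begin{corollary}[cf.~\cite{Vio09}]\label{cor:viola}
Let $Y_1,\dots,Y_d$ be independent and $\delta$-biased on $\F_q^n$. For every
polynomial $P$ of degree at most $d$ we have
$\err(\psi(P),Y_1+\dots+Y_d)\le5\delta^{1/2^d}$. If $P$ takes only the values
$0$ and $1$, the same bound holds for $\ind[P=1]$.
\end{corollary}

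\begin{proof}
We use induction on $d$. For $d=0$ the function is constant. For $d\ge1$ and
$F=\psi(P)$ we have $F_{a,b}(y)=\psi\bigl(P(y+a)-P(y+b)\bigr)$, and this
difference has degree at most $d-1$. Lemma~\ref{lem:step} with
$W=Y_1+\dots+Y_{d-1}$ bounds the error by
$(20\delta^{2/2^d}+\delta^2)^{1/2}\le5\delta^{1/2^d}$. The last statement
follows from \eqref{eq:psi}.
\end{proof}

\paragraph{Small-bias plus noise.}
In this step $G$ is any group of order $m$.

\begin{lemma}\label{lem:noise}
Let $X$ be $\delta$-biased on $\F_2^n$. Let $N$ be an independent vector of
i.i.d.\ bits whose bias $\rho:=\E(-1)^{N_i}$ satisfies $|\rho|\le1/m$. Then
$X\oplus N$ $\delta$-fools every program of length $n$ over $G$.
\end{lemma}

For $v\in\C[G]$ define
\[
  \norm{v}:=\sum_{a\in G}|v(a)|
  \qquad\text{and}\qquad
  \Phi(v):=\sum_{a,b\in G}|v(a)-v(b)| .
\]
The potential $\Phi$ is a seminorm. For $g\in G$ the coefficients of $vg$ are a
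rearrangement of those of $v$, so $\Phi(vg)=\Phi(v)$.

\begin{claim}\label{claim:phi}
For all $v\in\C[G]$ and $g\in G$:
\begin{enumerate}
\item[(i)] $\Phi(v)\le2m\norm v$, and if $\sum_a v(a)=0$ then
$m\norm v\le\Phi(v)$;
\item[(ii)] $\Phi\bigl((v+vg)/2\bigr)\le\Phi(v)-\norm{v-vg}$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) is the triangle inequality, applied for the second bound to
$m\,v(a)=\sum_b(v(a)-v(b))$. For (ii) let $u=vg$. The terms of $\Phi(v+u)$ with
$a=b$ vanish, so
\begin{align*}
  \Phi(v+u)&=\sum_{a\ne b}\bigl|(v(a)-u(b))+(u(a)-v(b))\bigr|\\
  &\le2\sum_{a\ne b}|v(a)-u(b)|
   =2\bigl(\Phi(v)-\norm{v-u}\bigr).
\end{align*}
The last equality holds because $u$ is a rearrangement of $v$, which gives
$\sum_{a,b}|v(a)-u(b)|=\Phi(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
View distributions on $G$ as elements of $\C[G]$. The distribution of a product
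of independent group elements is then the product of their distributions. Let
$f(x)=\prod_i g_i^{x_i}$, and put $A_i:=(1+g_i)/2$ and $B_i:=\rho(1-g_i)/2$. For
fixed $x$, the distribution of $f(x\oplus N)$ is
\[
  \prod_{i=1}^n\bigl(A_i+(-1)^{x_i}B_i\bigr)
  =\sum_{S\subseteq[n]}(-1)^{\sum_{i\in S}x_i}\,v_S ,
\]
where $v_S$ is the ordered product with $B_i$ in the positions $i\in S$ and
$A_i$ elsewhere. The term $v_\emptyset$ is the distribution of $f(U)$. Averaging
over $X$ gives
\[
  \Delta\bigl(f(X\oplus N),f(U)\bigr)\le\frac\delta2\sum_{S\ne\emptyset}\norm{v_S}.
\]

By Claim~\ref{claim:phi}, for every $v$,
\begin{equation}\label{eq:key}
  \Phi(vA_i)+\Phi(vB_i)\le\Phi(v)-\norm{v-vg_i}+m|\rho|\,\norm{v-vg_i}\le\Phi(v).
\end{equation}
Starting from $v=1$ and applying \eqref{eq:key} for $i=1,\dots,n$ gives
$\sum_S\Phi(v_S)\le\Phi(1)\le2m$. The sum of the coefficients is multiplicative
on $\C[G]$ and vanishes on each $B_i$, so it vanishes on $v_S$ for
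$S\ne\emptyset$. Thus Claim~\ref{claim:phi}(i) gives
$\sum_{S\ne\emptyset}\norm{v_S}\le2$.
\end{proof}

It remains to put the three steps together.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We may assume $m=|G|>1$. Let $d:=m^2$ and $\delta:=(\eps/6)^{2^d}$, and let
$\varphi\colon\F_m\to\zo$ equal $1$ on exactly $\lfloor m/2\rfloor$ elements. We
output \eqref{eq:gen}, with $X,Y_1,\dots,Y_d$ independent and $\delta$-biased. By
Fact~\ref{fact:bias} this is explicit and uses
$(d+1)c_m\log(n/\delta)\le c_G\log(n/\eps)$ bits.

Fix a program $f$ and a set $T\subseteq G$. For each value $x$ of $X$,
Lemma~\ref{lem:poly} with $q=m$ and $w=1$ shows that
$\ind[f(x\oplus\varphi(y))\in T]$ is a polynomial of degree at most $d$ in $y$.
By Corollary~\ref{cor:viola}, replacing $Y_1+\dots+Y_d$ with a uniform
$U\in\F_m^n$ changes the probability of landing in $T$ by at most $5\eps/6$. The
bits of $\varphi(U)$ are i.i.d.\ with bias $0$ or $1/m$. So by
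Lemma~\ref{lem:noise}, replacing $X\oplus\varphi(U)$ with uniform bits changes
that probability by at most $\delta\le\eps/6$.

Finally, permuting the output amounts to permuting the coordinates of $X$ and of
each $Y_j$. These stay $\delta$-biased, so the generator works in any order.
\end{proof}

\section{Proof of Theorem~\ref{thm:nil}}\label{sec:nil}

We remove the primes dividing $|G|$ one at a time. Noise lets us move to an
alphabet of characteristic $p$. There the $p$-part of the product is a
polynomial, and Lemma~\ref{lem:step} eliminates it. We first extend
Lemma~\ref{lem:noise} to blocks and larger alphabets.

\begin{lemma}\label{lem:noise2}
Let $G$ be any group of order $m$, and put $s:=r^w$ and $\rho:=1/(ms^2)$. Let $X$
be $\delta$-biased on $\F_r^n$, and let $N$ be an independent vector of i.i.d.\
$\rho$-biased elements of $\F_r$. Then $X+N$ $\delta$-fools every width-$w$ block
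product over $G$ on the alphabet $\F_r$.
\end{lemma}

\begin{proof}
Consider one block $I$ with its map $g\colon\F_r^I\to G$. For each character
$\chi$ of $\F_r^I$ let
\[
  M_\chi:=\E[\chi(N_I)]\cdot\E_u\bigl[\overline{\chi(u)}\,g(u)\bigr]\in\C[G],
\]
with $u$ uniform in $\F_r^I$. By Fourier inversion, the distribution of
$g(x_I+N_I)$ is $\sum_\chi\chi(x_I)M_\chi$. Here $M_1$ is the distribution of
$g(U)$. For $\chi\ne1$ the coefficients of $M_\chi$ sum to zero, and
$|\E\,\chi(N_I)|\le\rho$.

We claim the analogue of \eqref{eq:key}: for every $v$,
\begin{equation}\label{eq:key2}
  \sum_\chi\Phi(vM_\chi)\le\Phi(v).
\end{equation}
Choose $u_0,u_1$ to maximize $\lambda:=\norm{vg(u_0)-vg(u_1)}$. The element $vM_1$
is the average of at most $s$ terms $vg(u)$, each of potential $\Phi(v)$. If
$\lambda>0$, bound the two terms for $u_0$ and $u_1$ together using
Claim~\ref{claim:phi}(ii). Bound all remaining terms by the triangle inequality.
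This gives $\Phi(vM_1)\le\Phi(v)-2\lambda/s$. For $\chi\ne1$ we have
$\E_u\overline{\chi(u)}=0$, and hence
\[
  \norm{vM_\chi}\le
  \rho\,\bigl\lVert\E_u\bigl[\overline{\chi(u)}\,(vg(u)-vg(u_0))\bigr]\bigr\rVert
  \le\rho\lambda .
\]
By Claim~\ref{claim:phi}(i), these characters together contribute at most
$s\cdot2m\rho\lambda=2\lambda/s$. This proves \eqref{eq:key2}.

The blocks are disjoint, so their noise is independent and their distributions
multiply. Thus $f(x+N)$ has distribution $\sum_\chi\chi(x)v_\chi$, where $\chi$
ranges over the characters on the union of the blocks and $v_\chi$ is the ordered
product of the corresponding elements $M$. The term $v_1$ is the distribution of
$f(U)$, and the coefficients of every other $v_\chi$ sum to zero. Iterating
\eqref{eq:key2} gives $\sum_\chi\Phi(v_\chi)\le2m$. So
$\sum_{\chi\ne1}\norm{v_\chi}\le2$, and averaging over $X$ finishes the proof.
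\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Fix $w$; all block products below have width $w$. We prove that for every
nilpotent $G$ and every alphabet $\F_r$, some distribution that $\eps$-fools block
products can be sampled from $c_{G,w,r}\log(n/\eps)$ bits in time
$\poly(n,\log(1/\eps))$. We use induction on the number of primes dividing
$m=|G|$. For the trivial group there is nothing to prove. Otherwise write
$G=K\times H$, where $K$ is a nontrivial $p$-group and $H$ is nilpotent of order
prime to $p$.

\emph{Changing the alphabet.}
Let $q$ be the least power of $p$ with $q\ge rm\,r^{2w}$. Let
$\varphi\colon\F_q\to\F_r$ have all fibers of size within $1$ of $q/r$. Then
$\varphi(U)$ is $(r/q)$-biased, as Lemma~\ref{lem:noise2} requires. If $f$ is a
block product on $\F_r$, then for fixed $x$ the map $y\mapsto f(x+\varphi(y))$ is
a block product on $\F_q$. Suppose $Z$ $(\eps/2)$-fools all block products over
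$G$ on $\F_q$, and $X$ is independent and $(\eps/2)$-biased on $\F_r^n$. Then
$X+\varphi(Z)$ $\eps$-fools $f$, by Lemma~\ref{lem:noise2}. So it suffices to
construct $Z$.

\emph{Removing $K$.}
Let $d:=|K|wq$ and $\delta:=(\eps/(10m))^{2^d}$. For $0\le j\le d$ let
$\mathcal F_j$ consist of the functions
\[
  y\mapsto\psi(P(y))\cdot\tau(h(y))
\]
on $\F_q^n$, where $P$ has degree at most $j$, $h$ is a block product over the
direct power $H^{2^{d-j}}$, and $\tau$ is any complex function with $|\tau|\le1$.
If $j\ge1$ and $F\in\mathcal F_j$, then $F_{a,b}\in\mathcal F_{j-1}$. Indeed,
$P(y+a)-P(y+b)$ has degree at most $j-1$, and the pair $(h(y+a),h(y+b))$ is a
block product over $H^{2^{d-j+1}}$ with the same blocks as $h$.

The group $H^{2^d}$ is nilpotent, and its order has fewer prime divisors than
$m$. So the induction hypothesis provides $W$ that $(\delta/2)$-fools block
products over it on $\F_q$. Then $\err(F,W)\le\delta$ for all
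$F\in\mathcal F_0$. Take $Y_1,\dots,Y_d$ to be $\delta$-biased on $\F_q^n$ and
independent of each other and of $W$. Lemma~\ref{lem:step}, with the calculation
in Corollary~\ref{cor:viola}, gives
$\err(F,W+Y_1+\dots+Y_j)\le5\delta^{1/2^j}$ for all $F\in\mathcal F_j$. Set
$Z:=W+Y_1+\dots+Y_d$.

Let $f=(f_K,f_H)$ be a block product over $G$ on $\F_q$, and let
$(k,k')\in K\times H$. By Lemma~\ref{lem:poly}, $P:=\ind[f_K=k]$ is a polynomial
of degree at most $d$. By \eqref{eq:psi},
\[
  \ind[f=(k,k')]=\frac{\psi(P)\,\ind[f_H=k']-\ind[f_H=k']}{\psi(1)-1}.
\]
Both functions in the numerator lie in $\mathcal F_d$. Hence each of the $m$ values
of $f$ has the same probability under $Z$ and under $U$, up to
$10\delta^{1/2^d}=\eps/m$. So $\Delta(f(Z),f(U))\le\eps/2$.

We used $W$ and $d+1$ small-bias distributions, all with error at least
$\eps^{c_{G,w,r}}$. The bounds on seed length and running time follow.
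\end{proof}

\begin{thebibliography}{CHHL19}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3(3):289--304, 1992.

\bibitem[BRRY14]{BRRY14}
M.~Braverman, A.~Rao, R.~Raz, and A.~Yehudayoff.
Pseudorandom generators for regular branching programs.
\emph{SIAM J. Comput.}, 43(3):973--986, 2014.

\bibitem[BV10]{BV10}
A.~Bogdanov and E.~Viola.
Pseudorandom bits for polynomials.
\emph{SIAM J. Comput.}, 39(6):2464--2486, 2010.

\bibitem[CDG26]{CDG26}
G.~Cohen, D.~Doron, and N.~Goldgraber.
A forward-backward weight analysis of INW for permutation branching programs.
arXiv:2607.18168, 2026.

\bibitem[CHHL19]{CHHL19}
E.~Chattopadhyay, P.~Hatami, K.~Hosseini, and S.~Lovett.
Pseudorandom generators from polarizing random walks.
\emph{Theory of Computing}, 15(10):1--26, 2019.

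\bibitem[CHL$^+$26]{CHL26}
E.~Chattopadhyay, P.~Hatami, C.~H. Lee, S.~Lovett, A.~Tal, and E.~Viola.
Exponential correlation bounds for polynomials.
arXiv:2609.28839, 2026.

\bibitem[FK18]{FK18}
M.~A. Forbes and Z.~Kelley.
Pseudorandom generators for read-once branching programs, in any order.
In \emph{FOCS}, 2018.

\bibitem[HH24]{HH24}
P.~Hatami and W.~Hoza.
Paradigms for unconditional pseudorandom generators.
\emph{Foundations and Trends in Theoretical Computer Science},
16(1--2):1--210, 2024.

\bibitem[Jen41]{Jen41}
S.~A. Jennings.
The structure of the group ring of a $p$-group over a modular field.
\emph{Trans. Amer. Math. Soc.}, 50:175--185, 1941.

\bibitem[KNP11]{KNP11}
M.~Kouck\'y, P.~Nimbhorkar, and P.~Pudl\'ak.
Pseudorandom generators for group products.
In \emph{STOC}, 2011.

\bibitem[Kra26]{Kra26}
G.~Krak.
Optimal bitwise pseudorandom generators for modular sums modulo every fixed
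integer.
ECCC TR26-130, revision 5, 2026.

\bibitem[Lov09]{Lov09}
S.~Lovett.
Unconditional pseudorandom generators for low-degree polynomials.
\emph{Theory of Computing}, 5:69--82, 2009.

\bibitem[LPV22]{LPV22}
C.~H. Lee, E.~Pyne, and S.~Vadhan.
Fourier growth of regular branching programs.
In \emph{RANDOM}, 2022.

\bibitem[LRTV09]{LRTV09}
S.~Lovett, O.~Reingold, L.~Trevisan, and S.~Vadhan.
Pseudorandom bit generators that fool modular sums.
In \emph{RANDOM}, 2009.

\bibitem[LV25]{LV25}
C.~H. Lee and E.~Viola.
Pseudorandom bits for non-commutative programs.
In \emph{CCC}, LIPIcs 339, article 9, 2025. arXiv:2506.01832.

\bibitem[MZ09]{MZ09}
R.~Meka and D.~Zuckerman.
Small-bias spaces for group products.
In \emph{RANDOM}, 2009.

\bibitem[NN93]{NN93}
J.~Naor and M.~Naor.
Small-bias probability spaces: efficient constructions and applications.
\emph{SIAM J. Comput.}, 22(4):838--856, 1993.

\bibitem[PT01]{PT01}
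P.~P\'eladeau and D.~Th\'erien.
On the languages recognized by nilpotent groups.
ECCC TR01-040, 2001.

\bibitem[RSV13]{RSV13}
O.~Reingold, T.~Steinke, and S.~Vadhan.
Pseudorandomness for regular branching programs via Fourier analysis.
In \emph{RANDOM}, 2013.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Math. Comp.}, 54:435--447, 1990.

\bibitem[Ste12]{Ste12}
T.~Steinke.
Pseudorandomness for permutation branching programs without the group theory.
ECCC TR12-083, 2012.

\bibitem[Vio09]{Vio09}
E.~Viola.
The sum of $d$ small-bias generators fools polynomials of degree $d$.
\emph{Computational Complexity}, 18(2):209--217, 2009.

\end{thebibliography}

\end{document}
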